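\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\tp}{\widetilde{\varphi}}
\newcommand{\pmin}{\varphi_{\rm min}}

\begin{document}

\title[Minimal singular metrics on fibre bundles]
{Minimal singular metrics on fibre bundles over complex tori and curves}
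\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32J25; Secondary 32U05, 14C20, 14H60.}
\keywords{Minimal singular metrics, toric bundles, projective bundles, Harder--Narasimhan filtrations, covariants.}

\begin{abstract}
Koike computed a minimal singular metric of a big line bundle on a toric bundle over a complex torus. We extend his theorem to pseudo-effective classes on bundles with an arbitrary projective fibre. The structure group may be an algebraic torus over any compact K\"ahler base, any connected commutative linear algebraic group over a complex torus, or the general linear group over any curve. In the last two cases the singularities are given by an extremal problem on a single fibre. We deduce closed formulas for toric bundles over all compact K\"ahler manifolds and for all projective bundles over elliptic curves.
\end{abstract}

\maketitle

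\section{Introduction}

This paper is about the singularities which all semi-positively curved metrics on a pseudo-effective line bundle are forced to have. They are recorded by the minimal singular metric of \cite{DPS2}, which is defined as an envelope and can rarely be computed. Koike \cite[Theorem 4.7]{K1} computed it for big line bundles on toric bundles over complex tori. Our main result, Theorem \ref{main}, treats fibre bundles $\pi\colon X\to Y$ whose fibre is any projective manifold, without a bigness assumption, in three settings:
\begin{itemize}
\item[(A)] the structure group is an algebraic torus, and $Y$ is any compact K\"ahler manifold;
\item[(B)] the structure group is any connected commutative linear algebraic group, and $Y$ is a complex torus;
\item[(C)] the structure group is ${\rm GL}_r(\C)$, and $Y$ is any compact Riemann surface.
\end{itemize}
Koike's bundles are those with toric fibre which belong to both (A) and (B). The general statement needs some notation, so we give two special cases here. For a closed real $(1,1)$-form $\theta$, let $V_\theta$ be the largest non-positive $\theta$-plurisubharmonic function.

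\begin{theorem}\label{toric}
Let $\pi\colon X\to Y$ be a toric bundle with smooth projective fibre over a compact K\"ahler manifold, with invariant prime divisors $\Gamma_i=\{f_i=0\}$. Let $\alpha\in H^{1,1}(X,\R)$ be pseudo-effective. Then the local potentials of a current with minimal singularities in $\alpha$ are
\[
\sup_a\Big(\sum_i a_i\log|f_i|^2+V_{\theta_a}\circ\pi\Big)+O(1).
\]
Here $a$ runs over the non-negative vectors for which $\alpha-\sum a_i\{\Gamma_i\}$ is the pull-back of a pseudo-effective class on $Y$, and $\theta_a$ is a smooth representative of that class depending affinely on $a$.
\end{theorem}

If $Y$ is a complex torus, translation invariant forms give $V_{\theta_a}=0$. We then obtain Koike's formula for every pseudo-effective class.

Next let $E$ be a vector bundle on a compact Riemann surface, with Harder--Narasimhan slopes $\mu_1<\dots<\mu_n$. Let $\mathbb{P}(E)$ be the bundle of lines in $E^*$, and let $W=\bigoplus W_j$ be the corresponding graded fibre of $E^*$. The extension classes inside the Harder--Narasimhan quotients generate a unipotent group $U\subset\prod{\rm GL}(W_j)$ with a length function $|u|$ (Section \ref{curves}).

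\begin{theorem}\label{proj}
Suppose that $\mathcal{O}_{\mathbb{P}(E)}(1)$ is pseudo-effective. In suitable local frames of $E^*$, the weight of its minimal singular metric is $\Psi(x)+O(1)$, where $x\in W\setminus\{0\}$. Here $\Psi$ is the supremum of the plurisubharmonic functions $\psi$ on $W\setminus\{0\}$ which satisfy
\begin{gather*}
\psi(t_1x_1,\dots,t_nx_n)=\psi(x)+\sum m_j\log|t_j|^2\quad(t_j\in\C^*),\\
\psi(ux)\le\log|x|^2\quad\text{for all }u\in U\text{ with }\ep|u|^2<1,
\end{gather*}
for some $m\in\R^n$ with $\sum m_j=1$ and $\ep:=\sum m_j\mu_j\ge0$. If the Harder--Narasimhan quotients are polystable, then
\[
\Psi(x)=\max\Big\{\sum m_j\log|x_j|^2\ \Big|\ m_j\ge0,\ \sum m_j=1,\ \sum m_j\mu_j\ge0\Big\}+O(1),
\]
whether or not the filtration splits.
\end{theorem}

\begin{corollary}\label{bounded}
The line bundle $\mathcal{O}_{\mathbb{P}(E)}(1)$ has a semi-positive metric with locally bounded weights if and only if either $\mu_1>0$, or $\mu_1=0$ and the Harder--Narasimhan quotient of slope $0$ is polystable.
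\end{corollary}

For every $E$ on an elliptic curve, Theorem \ref{cov} expresses $\Psi$ by finitely many covariants of binary forms. The singularities need not be of the monomial type found in \cite{K1}. For the nef and big line bundle of \cite[Example 5.4]{BEGZ}, for instance, we get
\[
\log\Big(|x_0|^2+\frac{1}{\big|\log|y|\big|}\Big)+O(1)
\]
near the polar curve $\{x_0=y=0\}$. In general, Theorem \ref{main} is a reduction to one fibre and not a finite formula. Example \ref{nagata} shows that a formula by finitely many invariants does not always exist. Non-commutative structure groups over bases of higher dimension are not treated.

The closest earlier results after \cite{K1} concern split projective bundles over projective manifolds in which all summands but one are ample. They are due to Koike \cite{K2} in rank two and to Hosono and Koike \cite[Section 3]{HK} in general, and are contained in Theorem \ref{toric}. The basic non-split example is \cite[Example 1.7]{DPS1}. Setting (A) follows quickly from Kiselman's minimum principle \cite{Ki}, whose use for envelopes is well established (see for example \cite{RW}). The main work is in (B) and (C). There we show that positivity of size $\ep$ on the base corresponds to approximate invariance under a ball of radius $\ep^{-1/2}$ in $U$.

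Section 2 collects general facts on weights and envelopes, and Section 3 introduces coordinates in the three settings. The main theorem is stated and proved in Section 4. Section 5 derives the closed formulas, and Section 6 contains examples.

\section{Preliminaries to analysis on fibre bundles}

\subsection{Weights}
We write psh for plurisubharmonic. The constant $-\infty$ counts as psh, and the other psh functions are called nontrivial. We normalize $dd^c$ by $dd^c\log|f|^2=[f=0]$. If $G=(\C^*)^k$ acts on a space, a function $\varphi$ has \emph{$G$-degree} $w\in\R^k$ when $\varphi(tx)=\varphi(x)+\langle w,\log|t|^2\rangle$ for all $t\in G$.

Let a connected linear algebraic group $H$ act algebraically on a projective manifold $F$. Choose $H$-linearized line bundles $L_1,\dots,L_\rho$ whose classes form a basis of ${\rm NS}(F)_{\mathbb{Q}}$. Let $\hF$ be the fibre product over $F$ of the complements of the zero sections in the $L_k^{-1}$. It is a principal bundle under $S=(\C^*)^\rho$, and $H$ acts on it, commuting with $S$. If $F$ is the space of lines in $W$, we take $\hF=W\setminus\{0\}$.

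Let $P$ be a holomorphic principal $H$-bundle on a compact K\"ahler manifold $Y$. Put $X=P\times^HF$ and $\widehat X=P\times^H\hF$. We consider the classes
\begin{equation}\label{class}
\alpha=\pi^*\beta+\sum_k c_k\cdot c_1(P\times^HL_k),\qquad \beta\in H^{1,1}(Y,\R),\quad c=(c_k)\in\R^\rho .
\end{equation}
By the Leray spectral sequence, they include the classes of all line bundles if $b_1(F)=0$. They fill $H^{1,1}(X,\R)$ if also $h^{2,0}(F)=0$, as for toric and flag manifolds.

Fix a smooth form $\theta\in\beta$. A \emph{weight} is a function $\varphi$ of $S$-degree $c$ on $\widehat X$. It is \emph{semi-positive} if $\varphi+q_0$ is psh for the local potentials $q_0$ of $\theta$. The closed positive currents in $\alpha$ are the currents $dd^c(\varphi+q_0)$ with $\varphi$ semi-positive and nontrivial. When $\alpha=c_1(L)$, these are the curvature currents of the semi-positive singular metrics on $L$.

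\subsection{Envelopes}
Given a smooth weight $\Phi_0$, let $\pmin$ be the supremum of the semi-positive weights $\varphi\le\Phi_0$. It is semi-positive, because its upper semi-continuous regularization is a competitor. It is nontrivial exactly when $\alpha$ is pseudo-effective. In that case it dominates every semi-positive weight up to a constant, so it defines a minimal singular metric \cite{DPS2}.

\begin{lemma}\label{cover}
Over the universal cover $\tY$ of $Y$, the pull-back of $\pmin$ is the largest semi-positive weight below the pull-back of $\Phi_0$.
\end{lemma}

\begin{proof}
The largest such weight is invariant under deck transformations, so it descends.
\end{proof}

\begin{lemma}\label{legendre}
Suppose that the structure group reduces to the centralizer of a torus $T=(\C^*)^n\subset H$, so that $T$ acts on $\widehat X$. Suppose that $\Phi_0$ is invariant under the compact torus $T_c\subset T$. Then $\pmin$ is the pointwise maximum of the semi-positive weights $\varphi\le\Phi_0$ which have a $T$-degree.
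\end{lemma}

\begin{proof}
By maximality, $\pmin$ is $T_c$-invariant. For $m\in\R^n$ put
\[
\varphi_m(x)=\inf_{t\in T}\big(\pmin(tx)-\langle m,\log|t|^2\rangle\big).
\]
This is a weight of $T$-degree $m$ below $\pmin$. It is semi-positive by Kiselman's principle \cite{Ki}: the infimum over $t\in T$ of a psh function of $(x,t)$ which is $T_c$-invariant in $t$ is psh. The function $\tau\mapsto\pmin(e^{\tau/2}x)$ on $\R^n$ is either $-\infty$, or finite and convex. In the second case $\varphi_m(x)=\pmin(x)$ for any subgradient $m$ at $\tau=0$.
\end{proof}

\subsection{Growth along unipotent orbits}
Let $\varphi_0$ be a smooth function of $S$-degree $c$ on $\hF$, and let $U\subset H$ be unipotent. Let $|u|$ be a non-negative function on $U$ such that each regular function on $U$ is bounded by a polynomial in $|u|$. Then there is $A>0$ with
\begin{equation}\label{growth}
\varphi_0(ux)\le\varphi_0(x)+A\log(2+|u|)\qquad(u\in U,\ x\in\hF).
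\end{equation}
Indeed, write $c$ as a real combination of very ample classes. Up to a bounded term, $\varphi_0$ is then a linear combination of functions $\log\|\iota(x)\|$, where $\iota$ is a nowhere zero equivariant map to a representation of $H$. The matrices of $u^{\pm1}$ in these representations are regular functions of $u$.

\section{Coordinates on fibre bundles}

In each setting we specify the following data:
\begin{itemize}
\item a torus $T=(\C^*)^n\subset H$ and a unipotent group $U\subset H$ commuting with $T$;
\item holomorphic trivializations of $P$, giving coordinates $(z,x)$ with $x\in\hF$;
\item a potential $q_0(z)$ of $\theta$, real functions $q(z)=(q_1(z),\dots,q_n(z))$, and an antiholomorphic $U$-valued function $g(z)$.
\end{itemize}
We take $\varphi_0$ invariant under $T_c$, and under the whole unitary group in (C). We put
\begin{equation}\label{ref}
\Phi_0(z,x)=\varphi_0\big(e^{q(z)/2}g(z)x\big),\qquad Q_m=q_0+\langle m,q\rangle\quad(m\in\R^n).
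\end{equation}
The form $\theta_m=dd^cQ_m$ will be globally defined on $Y$. Let
\[
\Box=\{m\in\R^n\mid\text{the class of }\theta_m\text{ is pseudo-effective}\}.
\]
For a weight $\varphi$, define $\tp$ by $\varphi(z,x)=\tp(z,e^{q(z)/2}g(z)x)$. Thus $\varphi\le\Phi_0$ means $\tp\le\varphi_0$. If $\varphi$ has $T$-degree $m$, then
\begin{equation}\label{psh}
\varphi\text{ is semi-positive}\iff \tp(z,g(z)x)+Q_m(z)\text{ is psh in }(z,x).
\end{equation}
For $m\in\Box$ we shall also define a gauge $\|u\|_m$ on $U$.

\subsection{Setting (A)}
Here $H=T$, $U=\{1\}$ and $\|1\|_m=0$. We use any local trivializations. We let $q_j$ be the local weight of a smooth metric on the line bundle associated with the character $t_j^{-1}$. Under a change of trivialization, $e^{q/2}x$ is multiplied by a $T_c$-valued function. Hence $\Phi_0$ is globally defined, and $\tp$ is a function on $Y\times\hF$ whenever $\varphi$ is $T_c$-invariant.

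\subsection{Setting (B)}
Here $Y=\C^d/\Lambda$ and $H=T\times U$, where $U$ is a vector group with a Euclidean norm $|u|$. We use the Appell--Humbert theorem and the identification of $H^1(Y,\mathcal{O})$ with the antilinear forms on $\C^d$. They give a trivialization of $P$ over $\tY=\C^d$ in which $\lambda\in\Lambda$ acts on the fibres by $(t_\lambda(z),-\xi(\lambda))\in T\times U$. The map $\xi\colon\C^d\to U$ is antilinear, and
\[
\log|t_\lambda(z)|^2=q(z)-q(z+\lambda)
\]
for hermitian quadratic forms $q_1,\dots,q_n$. Shrinking $U$, we assume that $\xi$ is onto. We take $g=\xi$ and choose $q_0$ hermitian as well. Then $\Phi_0$ is $\Lambda$-invariant, and $\Box=\{m\mid Q_m\ge0\}$. We put
\[
\|u\|_m^2=\inf\{Q_m(b)\mid b\in\C^d,\ \xi(b)=u\}.
\]

\subsection{Setting (C)}\label{curves}
Here $P$ is the frame bundle of a vector bundle $\cW=E^*$ of rank $r$ with fibre $W$. On $\mathbb{P}^1$ the bundle splits and we are in (A), so we assume that the genus is positive. Let $\omega$ be the K\"ahler form of constant curvature and area $1$. On $\tY$ we have $\omega=dd^cp$, where $p=\kappa|z|^2$ on $\C$ or $p=-\kappa\log(1-|z|^2)$ on the unit disc, with $\kappa>0$.

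Let $\cW_1,\dots,\cW_n$ be the Harder--Narasimhan quotients of $\cW$, of slopes $-\mu_1>\dots>-\mu_n$. Let $T$ act by scalars on the summands of $W=\bigoplus W_j$. Put
\[
q_0=(\deg\beta)p,\qquad q_j=\mu_jp,\qquad \ep(m)=\deg\beta+\sum m_j\mu_j .
\]
Thus $Q_m=\ep(m)p$ and $\Box=\{m\mid\ep(m)\ge0\}$.

Refine the filtration to one with stable quotients, and identify $\cW$ smoothly with their direct sum $(\cW^0,\bar\partial_0)$. Stable bundles have projectively flat hermitian metrics with curvature proportional to $\omega$ \cite{NS}. Hence $\cW^0$ has a holomorphic frame over $\tY$, adapted to the summands, in which the metric is $\sum e^{q_j}|x_j|^2$. In the associated unitary frame, a deck transformation $\lambda$ acts by a constant block diagonal unitary matrix $k_\lambda$ times a $T_c$-valued function. Let $K$ be the closed group generated by $T_c$ and the $k_\lambda$.

The holomorphic structure of $\cW$ is $\bar\partial_0-\xi-\zeta$, where $\xi$ and $\zeta$ are strictly upper triangular with respect to the stable summands. The form $\xi$ has values in $\bigoplus{\rm End}\,\cW_j$, and $\zeta$ has values in $\mathcal{N}=\bigoplus_{j<l}{\rm Hom}(\cW_l,\cW_j)$. We may assume that $\xi$ is harmonic. Indeed, a gauge transformation $1+\tau$, with $\tau$ on the $k$-th superdiagonal of $\bigoplus{\rm End}\,\cW_j$, changes that superdiagonal of $\xi$ by $\pm\bar\partial_0\tau$ and does not change the earlier ones. So we can apply the Hodge decomposition successively. If $\cW_j$ is polystable, we take its block of $\xi$ to be zero.

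In our frame $\xi=\xi(z)d\bar z$, where $\xi(z)$ is antiholomorphic and $\lambda^*\xi=k_\lambda\xi k_\lambda^{-1}$. Let $\fv$ be the complex span of the matrices $\xi(z)$. It is a unitary $K$-module. Let $U$ be the group generated by $\exp\fv$, and put
\begin{equation}\label{length}
|u|=\inf\Big\{\sum\|v_i\|\ \Big|\ u=\exp v_1\cdots\exp v_k,\ v_i\in\fv\Big\},\qquad \|u\|_m^2=\ep(m)|u|^2.
\end{equation}
Let $g$ be the solution of $dg=\xi g$ with $g(0)=1$. Its columns form a holomorphic frame of ${\rm gr}\,\cW=\bigoplus\cW_j$ over $\tY$. In this frame, \eqref{ref} is a globally defined weight for ${\rm gr}\,\cW$.

\begin{lemma}\label{split}
Over $\tY$ there is a holomorphic splitting ${\rm gr}\,\cW\to\cW$ of the filtration which is bounded and has bounded inverse, for metrics pulled back from $Y$.
\end{lemma}

\begin{proof}
In genus one the filtration splits on $Y$, by Serre duality. In higher genus we look for $1+\tau$, where $\tau$ is a bounded section of $\mathcal{N}$ over the disc with
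\[
\bar\partial_0\tau=[\xi,\tau]+\zeta(1+\tau).
\]
We solve this one superdiagonal at a time. In our frame, an entry of $\mathcal{N}$ has norm $(1-|z|^2)^{a}|\cdot|$ for some $a>0$. So it suffices to solve $\partial\tau/\partial\bar z=f$ with $\tau=O((1-|z|)^{-a})$ when $|f|\le(1-|z|^2)^{-a-1}$. The classical weighted Cauchy integral
\[
\tau(z)=\frac1\pi\int_{|w|<1}\Big(\frac{1-|w|^2}{1-\bar wz}\Big)^{a+1}\frac{f(w)}{z-w}\,d{\rm Area}(w)
\]
is a solution. Since $|1-\bar wz|\ge\max(|z-w|,1-|z|)$, it satisfies $|\tau(z)|\le(2+2/a)(1-|z|)^{-a}$. The inverse of $1+\tau$ is bounded because $\tau$ is nilpotent.
\end{proof}

We transport the frame $g$ to $\cW$ by this splitting. Over $\tY$, the smooth reference weights for $\cW$ and for ${\rm gr}\,\cW$ then differ by a bounded function. By Lemma \ref{cover}, so do the two envelopes. \emph{We therefore assume $\cW={\rm gr}\,\cW$ in the proofs.} Then Lemma \ref{legendre} applies, and a $T_c$-invariant weight satisfies $\tp(\lambda z,k_\lambda x)=\tp(z,x)$.

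We also need a cover of $U$ which has dilations. Let $N$ be the group generated by $\exp\fv$ in the truncated tensor algebra $\bigoplus_{i<r}\fv^{\otimes i}$. It is a unipotent group on which $K$ acts, and it maps $K$-equivariantly onto $U$. Through this map it acts on $\hF$. For $t\in\C$, multiplication by $t^i$ on $\fv^{\otimes i}$ defines an endomorphism $\delta_t$ of $N$. Define $|u|$ on $N$ as in \eqref{length}. Then $|\delta_tu|=|t||u|$, and the length of an element of $U$ is the infimum of the lengths of its lifts.

By Chow's theorem \cite[Chapter 2]{M}, $|u|$ is continuous on $N$ and vanishes only at $1$. By homogeneity it is comparable with $\max_{i\ge1}\|u_i\|^{1/i}$, where $u_i$ is the component in $\fv^{\otimes i}$. In particular \eqref{growth} holds, and $|u|\le C\|u\|$ for the hermitian norm of the tensor algebra. We also write $g$ for the $N$-valued solution of $dg=\xi g$, $g(0)=1$.

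\section{Construction of minimal singular metrics}

\begin{definition}
For $m\in\Box$, let $\cP_m$ be the set of psh functions $\psi$ on $\hF$, of $S$-degree $c$ and $T$-degree $m$, such that
\[
\psi(ux)\le\varphi_0(x)\qquad\text{for all }x\in\hF\text{ and all }u\in U\text{ with }\|u\|_m<1.
\]
We put $\psi_m=\sup_{\psi\in\cP_m}\psi$ and $\Psi=\sup_{m\in\Box}\psi_m$.
\end{definition}

Upper semi-continuous regularization shows that $\psi_m\in\cP_m$. Another choice of $\varphi_0$ changes the $\psi_m$ by a uniformly bounded amount. Suprema over the empty set are $-\infty$.

\begin{theorem}\label{main}
Let $\alpha$ be any class of the form \eqref{class}. In setting {\rm (A)},
\[
\tp_{\rm min}(z,x)=\max_{m\in\Box}\big(V_{\theta_m}(z)+\psi_m(x)\big).
\]
In settings {\rm (B)} and {\rm (C)}, there is a constant $C$ such that
\[
\Psi(x)-C\le\tp_{\rm min}(z,x)\le\Psi(x)+C\qquad\text{on }\tY\times\hF ,
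\]
and $\pmin(z,x)=\Psi(x)+O(1)$ locally uniformly in $z$. In all three settings, $\alpha$ is pseudo-effective if and only if $\Psi\not\equiv-\infty$.
\end{theorem}

The following lemmas concern (B) and (C). Their constants do not depend on $m$. We begin with the lower bound.

\begin{lemma}\label{BW}
If $\psi\in\cP_m$, then $\psi(ux)\le\varphi_0(x)+A\log^+\|u\|_m$ for all $u\in U$.
\end{lemma}

\begin{proof}
Let $R>\max(1,\|u\|_m)$. In (B) put $u_t=(t/R)u$. In (C) choose a lift $u'\in N$ of $u$ with $\ep(m)^{1/2}|u'|<R$, and put $u_t=\delta_{t/R}u'$. The subharmonic function $t\mapsto\psi(u_tx)-\varphi_0(x)$ is non-positive for $|t|\le1$. By \eqref{growth} it is at most $A\log|t|+O(1)$ at infinity. Hence it is at most $A\log R$ at $t=R$.
\end{proof}

\begin{lemma}\label{lower}
There is $C$ such that $\tp_{\rm min}(a,x)\ge\psi_m(x)-C$ for all $a\in\tY$, $x\in\hF$ and $m\in\Box$.
\end{lemma}

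\begin{proof}
We first find a smooth function $h$ on $\tY$ such that
\begin{equation}\label{cutoff}
h(a)=0,\qquad Q_m-h\text{ is psh},\qquad h(z)\ge A\log^+\|g(a)g(z)^{-1}\|_m-C.
\end{equation}
In (B) we take $h(z)=Q_m(z-a)$.

In (C) let $G(z)=\delta_t(g(z)g(a)^{-1})\in N$, where $t\ge0$. This is an antiholomorphic map to the tensor algebra, and $dG=t\xi G$. The form $\xi$ is bounded with respect to $\omega$. Hence $dd^c\log\|G\|^2\le C_0t^2\omega$, with $C_0>0$ depending only on $\xi$. We take $t^2=\ep(m)/(AC_0)$ and $h=A\log\|G\|^2$. The last condition in \eqref{cutoff} follows from $\|G\|\ge1$ and $t|g(a)g(z)^{-1}|=|G|\le C\|G\|$.

Now define a weight over $\tY$ by
\[
\tp(z,x)=\psi_m\big(g(a)g(z)^{-1}x\big)-h(z)-C.
\]
It is semi-positive by \eqref{psh}, and $\tp\le\varphi_0$ by Lemma \ref{BW}. Lemma \ref{cover} gives $\tp\le\tp_{\rm min}$. It remains to set $z=a$.
\end{proof}

Over a complex torus, the upper bound comes from the maximum principle on a conic.

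\begin{lemma}\label{upperB}
In setting {\rm (B)}, let $\varphi\le\Phi_0$ be a nontrivial semi-positive weight of $T$-degree $m$. Then $m\in\Box$, and $\tp(z,\cdot)-A-6\in\cP_m$ for every $z$.
\end{lemma}

\begin{proof}
The psh function $f(z,x)=\tp(z,\xi(z)x)+Q_m(z)$ satisfies
\[
f(z,x)\le Q_m(z)+A\log(2+|\xi(z)|)+\varphi_0(x).
\]
If $Q_m(b)<0$ for some $b$, then $f$ tends to $-\infty$ along every complex line of direction $b$, and so $f\equiv-\infty$. Hence $m\in\Box$.

Fix $z$, $x$, and $b$ with $Q_m(b)\le1$. For $(s,\eta)\in\C^2$ put
\[
v(s,\eta)=\tp\big(z+sb,((\bar s-\eta)\xi(b))x\big)+|s|^2Q_m(b)-\varphi_0(x).
\]
This differs from $f(z+sb,(-\xi(z)-\eta\xi(b))x)$ by a harmonic function of $s$, so it is psh. Moreover
\[
v(s,\bar s)\le|s|^2,\qquad v(s,\eta)\le|s|^2+A\log(2+|\bar s-\eta|\,|\xi(b)|).
\]
By the second inequality, the subharmonic function
\[
v\Big(s,\frac{1-s}{1+s}\Big)+A\log\frac{|1+s|}{\sqrt2}
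\]
is bounded above near $s=-1$, and therefore extends across this point. On the circle $|1+s|=\sqrt2$ we have $(1-s)/(1+s)=\bar s$. There the function is at most $(1+\sqrt2)^2<6$. Evaluating at the interior point $s=0$ gives $v(0,1)\le A+6$. This says that $\tp(z,\xi(-b)x)\le\varphi_0(x)+A+6$.
\end{proof}

Over a curve of higher genus no such conic is available, and $U$ may be non-commutative. We use a rescaling argument instead.

\begin{lemma}\label{key}
In setting {\rm (C)} there is a constant $C$ with the following property. Let $\ep>0$, and let $f$ be a function on $\tY\times N$ such that
\begin{itemize}
\item[(a)] $f(\lambda z,k_\lambda\cdot u)=f(z,u)$ for all deck transformations $\lambda$;
\item[(b)] $f(z,g(z)u)+\ep p(z)$ is psh;
\item[(c)] $f(z,u)\le A\log(2+|u|)$.
\end{itemize}
Then $f(z,u)\le C$ whenever $\ep|u|^2\le1$.
\end{lemma}

\begin{proof}
We may assume that $\fv\ne0$ and $f\not\equiv-\infty$. Put
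\[
M(\tau)=\sup\{f(z,u)\mid z\in\tY,\ |u|\le e^\tau\}.
\]
The functions $t\mapsto f(z,\delta_tu)$ are subharmonic, so $M$ is convex. By (c), its right derivative $\sigma$ has values in $[0,A]$, and $M(0)\le A\log3$. We claim that there is an integer $L\ge2$, independent of $f$ and $\ep$, such that
\begin{equation}\label{decay}
\sigma(\tau-L)\le(1-1/L)\,\sigma(\tau+L)+\ep e^{2\tau}\qquad\text{for all }\tau\ge L.
\end{equation}

The claim implies the lemma. Put $\tau^*=-\frac12\log\ep$ and $I=M(\tau^*)-M(0)$. If $\tau^*\le L$, then $I\le AL$. Otherwise we integrate \eqref{decay} over $[L,\tau^*]$ and obtain
\[
I-AL\le(1-1/L)(I+AL)+1/2 .
\]
Hence $I\le L(2AL+1)$ in both cases.

\emph{Step 1: rescaling.} Suppose that the claim fails. For each $L=j$ there are then a function, a number $\ep_j$ and a point $\tau_j\ge j$ which violate \eqref{decay}. Put $t_j=e^{-\tau_j}$ and $s_j=\sigma(\tau_j+j)$. Since $\sigma$ is non-decreasing, we have $\ep_j<s_jt_j^2$ and
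\[
(1-1/j)s_j\le\sigma\le s_j\quad\text{on }[\tau_j-j,\tau_j+j].
\]
Replace the $j$-th function $f$ by
\[
f_j(z,u)=\big(f(z,\delta_{1/t_j}u)-M(\tau_j)\big)/s_j .
\]
Then $f_j$ satisfies (a), and $\sup_{|u|\le e^\tau}f_j\to\tau$ for each $\tau\in\R$. The function
\begin{equation}\label{resc}
f_j(z,g_j(z)u)+\ep_j'p(z),\qquad g_j=\delta_{t_j}g,\quad \ep_j'=\ep_j/s_j<t_j^2,
\end{equation}
is psh, and $g_j\to1$ smoothly on compact sets.

The functions \eqref{resc} are locally uniformly bounded above. By (a) and the compactness of $Y$, their suprema on a fixed compact set are bounded below. So a subsequence converges in $L^1_{\rm loc}$ to a nontrivial psh function $f_\infty$, and $f_j\to f_\infty$ in $L^1_{\rm loc}$ as well. The limit satisfies (a) and $f_\infty\le\log|u|$. Thus $f_\infty(z,\delta_tu)-\log|t|$ is subharmonic and bounded above on $\C^*$, which gives
\begin{equation}\label{homog}
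f_\infty(z,\delta_tu)=f_\infty(z,u)+\log|t| .
\end{equation}

Let $du$ be a Haar measure, and let $\chi\ge0$ be a $K$-invariant test function on $N$. For $k=1,2$, the function $\int e^{kf_\infty}\chi\,du$ is subharmonic on $Y$, hence constant. As $\chi$ is arbitrary, the positive measures $\Delta_ze^{kf_\infty}$ vanish. For almost every $u$, both $e^{f_\infty(\cdot,u)}$ and its square are therefore harmonic, so they are constant. Thus $f_\infty$ depends only on $u$. By (a) it is $K$-invariant.

\emph{Step 2: the Levi form.} For $v\in\fv$, let $X_v$ be the holomorphic vector field on $N$ which generates $u\mapsto\exp(sv)u$. It preserves $du$. Let $D$ be the holomorphic vector field which generates the dilations. By \eqref{homog},
\begin{equation}\label{euler}
D\overline Df_\infty=0,\qquad DX_vf_\infty=-X_vf_\infty
\end{equation}
as distributions. The map $(z,u)\mapsto(z,g_j(z)u)$ carries $\partial/\partial\bar z$ to
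\[
\overline Z_j=\partial/\partial\bar z+t_jX_{\xi(z)} .
\]
Since \eqref{resc} is psh, the distributions
\[
\nu_{11}=Z_j\overline Z_jf_j+\ep_j'p_{z\bar z},\qquad \nu_{21}=D\overline Z_jf_j,\qquad \nu_{22}=D\overline Df_j
\]
are entries of a positive semi-definite hermitian matrix of measures.

All integrals in this step are taken over $(\tY\times N)/\pi_1(Y)$ against $\sqrt{-1}\,dz\wedge d\bar z\,du$. Let $\chi$ be as above. The function $\overline{X_{\xi(z)}}\chi$ is holomorphic in $z$, so $\overline Z_jZ_j\chi=t_j^2X_\xi\overline{X_\xi}\chi$. Integration by parts gives
\begin{equation}\label{mass}
\int\chi\,\nu_{11}=t_j^2\int f_j\,X_\xi\overline{X_\xi}\chi+O(\ep_j')=O(t_j^2).
\end{equation}

Let $b\colon N\to\fv$ be smooth, compactly supported and $K$-equivariant. Put $a(z,u)=\langle b(u),\xi(z)\rangle$, where the hermitian product is antilinear in the second variable. Then $a$ is holomorphic in $z$, and $a\,dz$ is invariant under deck transformations. Choose $\chi$ equal to $1$ on the support of $b$. By \eqref{euler} we have $\int|a|^2\nu_{22}\to0$. The Cauchy--Schwarz inequality and \eqref{mass} therefore yield
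\[
\int a\,\nu_{21}=o(t_j).
\]
On the other hand, $\int a\,D(\partial f_j/\partial\bar z)=0$ by integration by parts. Hence $\int a\,\nu_{21}=t_j\int a\,DX_\xi f_j$. Dividing by $t_j$, passing to the limit and using \eqref{euler}, we find
\begin{equation}\label{vanish}
\int\langle b(u),\xi(z)\rangle\,X_{\xi(z)}f_\infty=0 .
\end{equation}

\emph{Step 3: the contradiction.} Let $Y_0\subset\tY$ be a fundamental domain, and define $B\in{\rm End}\,\fv$ by
\[
Bv=\int_K\int_{Y_0}\langle v,k\cdot\xi(z)\rangle\,k\cdot\xi(z)\,\sqrt{-1}\,dz\wedge d\bar z\,dk .
\]
The values of $\xi$ on any open set span $\fv$, so $B$ is positive definite. Let $b$ now be any $\fv$-valued test function, and apply \eqref{vanish} to its average $\int_Kk^{-1}\cdot b(k\cdot u)\,dk$. Since $f_\infty$ is $K$-invariant, we get $\int_NX_{Bb(u)}f_\infty\,du=0$. Hence $X_vf_\infty=0$ for all $v\in\fv$. As $f_\infty$ is real, it is invariant under left translation by $\exp\fv$. This set generates $N$, so $f_\infty$ is constant, contrary to \eqref{homog}.
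\end{proof}

\begin{lemma}\label{upperC}
In setting {\rm (C)}, let $\varphi\le\Phi_0$ be a nontrivial semi-positive weight of $T$-degree $m$. Then $m\in\Box$, and $\tp(z,\cdot)-C\in\cP_m$ for every $z$, with $C$ as in Lemma \ref{key}.
\end{lemma}

\begin{proof}
Fix $x\in\hF$ and put $f(z,u)=\max_{k\in K}\tp(z,ukx)-\varphi_0(x)$. By \eqref{psh} and \eqref{growth}, $f$ satisfies (a), (b) and (c) for every positive $\ep\ge\ep(m)$. If $\ep(m)\ge0$, Lemma \ref{key} gives the assertion.

If $\ep(m)<0$, it shows that the psh function $u\mapsto\tp(z,ux)$ is bounded above on $U$, hence constant. Then $\max_k\tp(z,kx)$ is an $\ep(m)\omega$-subharmonic function on $Y$, and it is nontrivial for some $x$. Integration over $Y$ gives $\ep(m)\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In (A), $V_{\theta_m}(z)+\psi_m(x)$ defines a semi-positive weight below $\Phi_0$, by \eqref{psh}. Conversely, let $\varphi\le\Phi_0$ be nontrivial, semi-positive and of $T$-degree $m$. The functions $\tp(\cdot,x)$ are $\theta_m$-psh on $Y$, so $m\in\Box$. The functions $\tp(z,\cdot)$ belong to $\cP_m$, so $\tp(z,x)\le\psi_m(x)$. Fixing $x$, we conclude that $\tp(\cdot,x)\le V_{\theta_m}+\psi_m(x)$. Lemma \ref{legendre} gives the formula.

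In (B) and (C), the lower bound is Lemma \ref{lower}. The upper bound follows from Lemmas \ref{legendre}, \ref{upperB} and \ref{upperC}.

To pass from $\tp_{\rm min}$ to $\pmin$, it suffices to show that $\psi_m\circ h-C\in\cP_m$, with $C$ uniform for $h$ in a compact subset of $T$ or of $U$. If $h$ commutes with $U$, this follows from $\varphi_0\circ h\le\varphi_0+C$. There remains $h\in U$ in (C). If $\ep(m)\le1$, we use Lemma \ref{BW} and $\|hu\|_m\le|h|+\|u\|_m$. If $\ep(m)>1$, the elements $hu$ with $\|u\|_m<1$ stay in a fixed compact set, and we use $\psi_m\le\varphi_0$.

The last assertion holds because $\alpha$ is pseudo-effective exactly when $\pmin$ is nontrivial.
\end{proof}

\begin{remark}
In (C), the splitting of Lemma \ref{split} need not be known. A constant matrix in $1+\bigoplus_{j<l}{\rm Hom}(W_l,W_j)$ defines a bounded automorphism over $\tY$. This is because $e^{(q_j-q_l)/2}$ decays at least exponentially in the distance from $0$, while $g^{\pm1}$ grows polynomially. By Lemma \ref{cover}, such a matrix changes $\pmin$ by a bounded amount, locally uniformly in the matrix. So $\pmin=\Psi+O(1)$ holds in every local frame which is adapted to the Harder--Narasimhan filtration and induces the frame $g$ of ${\rm gr}\,\cW$.
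\end{remark}

\section{Explicit expressions of the singularities}

We use the conventions $0\cdot(-\infty)=0$ and $0^0=1$.

\begin{lemma}\label{LP}
Let $G$ be an algebraic torus. Let $\psi$ and finitely many $h_i$ be functions with values in $[-\infty,\infty)$, of $G$-degrees $w$ and $w_i$. Assume that the $w_i$ lie in an open half-space, and that $\psi\le C$ wherever all the $h_i$ are negative. Then
\[
\psi\le C+\max\Big\{\sum a_ih_i\ \Big|\ a_i\ge0,\ \sum a_iw_i=w\Big\}.
\]
\end{lemma}

\begin{proof}
We have $\psi(x)\le C-\langle w,\tau\rangle$ whenever $\langle w_i,\tau\rangle<-h_i(x)$ for all $i$ with $h_i(x)>-\infty$. These inequalities have a solution. Take the infimum over $\tau$ and apply linear programming duality.
\end{proof}

\subsection{The case of a trivial unipotent group}
Suppose that the ring $\C[\hF]=\bigoplus_{n}H^0(F,\bigotimes L_k^{n_k})$ is finitely generated. This holds for Mori dream spaces, such as toric, spherical and Fano manifolds. Choose non-constant generators $f_i$ which are eigenfunctions of $S\times T$, with characters $w_i$.

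\begin{proposition}\label{cox}
If $U$ is trivial, then, uniformly in $m$,
\[
\psi_m=\max\Big\{\sum a_i\log|f_i|^2\ \Big|\ a_i\ge0,\ \sum a_iw_i=(c,m)\Big\}+O(1).
\]
\end{proposition}

\begin{proof}
The divisors of the $f_i$ have positive degree with respect to an ample class. So the $w_i$ lie in an open half-space, and the vectors $a$ stay in a compact set independent of $m$. Therefore $\sum a_i\log|f_i|^2\le\varphi_0+C$, which gives one inequality.

The smooth quasi-affine variety $\hF$ is open in the normal variety ${\rm Spec}\,\C[\hF]$. The complement has codimension at least two, since both have the same regular functions. On a normal space, psh functions extend across analytic sets of codimension at least two \cite{GR}. Apply this to the largest psh function of $S$-degree $c$ below $\varphi_0$. It is then bounded above on the compact set $\{\max|f_i|\le1\}$, and it dominates every $\psi_m$. Lemma \ref{LP} with $G=S\times T$ gives the other inequality.
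\end{proof}

\begin{proof}[Proof of Theorems \ref{toric} and \ref{proj}]
For toric $F$, take the $L_k$ to be a basis of ${\rm Pic}(F)$. Then $\C[\hF]$ is the polynomial ring in the equations $f_i$ of the invariant divisors \cite{C}. The condition $\sum a_iw_i=(c,m)$ gives $\alpha-\sum a_i\{\Gamma_i\}=\pi^*\{\theta_m\}$, and every $a$ for which this class is a pull-back arises in this way. So Theorem \ref{toric} follows from Theorem \ref{main} and Proposition \ref{cox}.

Theorem \ref{proj} is the case $\hF=W\setminus\{0\}$, $c=1$, $\beta=0$. If the Harder--Narasimhan quotients are polystable, then $U$ is trivial, and we apply Proposition \ref{cox} to the linear coordinates.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
In the two stated cases, $\log|x_j|^2-C\in\cP_{e_j}$ for every $j$, where $e_j$ is the $j$-th unit vector. Hence $\Psi=\log|x|^2+O(1)$.

For the converse, Lemma \ref{LP} shows that $\psi_m$ is trivial unless $m\ge0$ and $\sum m_j=1$, and that then $\psi_m\le\sum m_j\log|x_j|^2+C$. So only $m=e_1$ can contribute to $\Psi$ on $W_1$. If $\mu_1<0$, then $\Psi=-\infty$ on $W_1$.

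Suppose that $\mu_1=0$ and that $\cW_1$ is not polystable. There are then $v\in\fv$ and $x\in W_1$ such that $\exp(sv)x$ is a polynomial in $s$ of degree $k\ge1$. We have
\[
\psi_{e_1}(s^{-k}\exp(sv)x)\le\log|x|^2-k\log|s|^2 .
\]
The left side is subharmonic in $1/s$ near $0$. Hence $\Psi=-\infty$ at the leading coefficient of the polynomial.
\end{proof}

\subsection{The case of a one-dimensional unipotent group}
In (B) or (C), let $\hF=W\setminus\{0\}$ and $c=1$, let $T$ act by scalars on the summands of $W=\bigoplus W_j$, and let $U\cong\C$. Together with the preceding case, this covers every vector bundle on an elliptic curve. Indeed, there $\xi(z)$ is antiholomorphic and bounded on $\C$, hence constant.

We have $\|s\|_m^2=\ep(m)|s|^2$ for $s\in U$. In (B) this defines $\ep(m)$, and in (C) it holds for a suitable scaling of $s$. By the Jordan normal form, the action of $s$ is that of $u(s)=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ in a representation of ${\rm SL}_2$ preserving each $W_j$. We take $\varphi_0=\log|x|^2$ for an ${\rm SU}(2)\times T_c$-invariant hermitian norm.

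A \emph{covariant} of degree $k$ and order $d$ is an ${\rm SL}_2$-invariant polynomial on $W\times\C^2$ of the form
\[
G(x,v)=\sum_{l=0}^dG_l(x)v_1^{d-l}v_2^l,
\]
with each $G_l$ homogeneous of degree $k$. By the theorem of Gordan and Hilbert, the algebra of covariants has finitely many non-constant generators $f_i$. We take $f_i$ of order $d_i$ and of multidegree $k_i\in\mathbb{Z}_{\ge0}^n\setminus\{0\}$ in $(x_1,\dots,x_n)$. Its coefficients are denoted by $f_{i,l}$.

\begin{theorem}\label{cov}
Put $m(a)=\sum a_ik_i$. Then
\[
\pmin(z,x)=\sup_a\sum_ia_i\log\Big(\sum_{l=0}^{d_i}\ep(m(a))^l\,|f_{i,l}(x)|^2\Big)+O(1),
\]
where $a$ runs over the non-negative vectors with $m(a)\in\Box$ and $\sum_jm(a)_j=1$.
\end{theorem}

For the proof, put $K_R=\{u(s)x\mid|s|\le R,\ |x|\le1\}$.

\begin{lemma}\label{hull}
There is $C>0$, independent of $R>0$, with the following property. If $\sum_lR^{-2l}|f_{i,l}(x)|^2\le1$ for all $i$, then $x/C$ lies in the polynomial hull of $K_R$.
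\end{lemma}

\begin{proof}
Write $\|h\|$ for the supremum of $|h|$ on the unit ball of $W$. We first use minimal vectors, as in \cite{KN}. The points of $W\oplus\C^2$ which have minimal norm in their ${\rm SL}_2$-orbit form a closed cone. Invariants separate disjoint closed invariant sets, so the $f_i$ have no common zero on this cone except $0$. By homogeneity, the conditions $|f_i|\le d_i+1$ define a bounded subset of the cone, say of radius at most $C_1\geq1$.

If $v_1=1$ and $|v_2|\le1/R$, our point $(x,v)$ satisfies these conditions. Its orbit closure meets the cone, at a point nearest to $0$. Since ${\rm SU}(2)$ is transitive on spheres in $\C^2$, every covariant of degree $k$ and order $d$ therefore satisfies $|G(x,v)|\le C_1^{k+d}\|G_0\|$. Cauchy's inequality in $v_2$ gives
\begin{equation}\label{coef}
|G_l(x)|\le C_1^{k+d}R^l\|G_0\| .
\end{equation}

Let $h$ be a homogeneous polynomial of degree $k\ge1$ with $|h|\le1$ on $K_R$. Suppose first that $h$ lies in the isotypic component of type ${\rm Sym}^d\C^2$. Then $h=\sum_lG^{(l)}_l$ for covariants $G^{(0)},\dots,G^{(d)}$ of degree $k$ and order $d$. Invariance gives
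\[
h\circ u(s)=\sum_l\sum_{j\le l}\binom{d-j}{l-j}(-s)^{l-j}G^{(l)}_j .
\]
Terms with different $j$ transform by different characters of the diagonal circle in ${\rm SU}(2)$. Averaging over this circle to isolate $j=0$, we get
\[
\Big\|\sum_l\binom dl(-s)^lG_0^{(l)}\Big\|\le1\qquad(|s|\le R).
\]
Thus $\|G_0^{(l)}\|\le R^{-l}$, and \eqref{coef} gives $|h(x)|\le(d+1)C_1^{k+d}$.

For general $h$, only the types $d\le k\dim W$ occur. The isotypic projections commute with $u(s)$. They have norm at most $(d+1)^2$ for $\|\cdot\|$, being given by integration over ${\rm SU}(2)$ against $d+1$ times a character. Hence $|h(x)|\le C_2^k$, with $C_2$ independent of $k$ and $R$.

Finally, $K_R$ is circled. If a polynomial is bounded by $1$ on $K_R$, then so are its homogeneous parts, and its value at $x/(2C_2)$ is bounded by $2$. Applying this to its powers proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cov}]
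Fix $m\in\Box$ with $\sum m_j=1$; for the other $m$ the function $\psi_m$ is trivial. Put $\ep=\ep(m)$ and $h_i=\log\sum_l\ep^l|f_{i,l}|^2$.

The number $e^{h_i(u(s)x)}$ is the mean of $|f_i(x,(1-sv_2,v_2))|^2$ over $|v_2|^2=\ep$. Suppose that $m=m(a)$. Then $a$ and $\ep$ are uniformly bounded, so $\sum a_ih_i(u(s)x)\le\log|x|^2+C$ whenever $\ep|s|^2<1$. Thus $\sum a_ih_i-C\in\cP_m$.

Conversely, suppose that all the $h_i(x)$ are negative. Choose $R$ with $R^{-2}$ slightly larger than $\ep$, so that Lemma \ref{hull} applies to $x$. The function $\psi_m$ extends to a psh function on $W$, and $\psi_m\le0$ on $K_R$. Polynomial hulls and psh hulls coincide \cite[Theorem 4.3.4]{H}, so $\psi_m(x)\le\log C^2$. Lemma \ref{LP} and Theorem \ref{main} complete the proof.
\end{proof}

\section{Some examples}

\begin{example}\label{chain}
Let $\eta_1,\dots,\eta_k$ be linearly independent harmonic $(0,1)$-forms on a curve $Y$. Let $\cW_1$ be the trivial smooth bundle with coordinates $x=(x_0,\dots,x_k)$ and holomorphic structure $\bar\partial-\xi$, where $(\xi x)_0=0$ and $(\xi x)_i=\eta_ix_{i-1}$. Let $E=\cW_1^*\oplus L_+$, where $L_+$ is a line bundle of degree $\mu>0$, and let $y$ be the coordinate on $L_+^{-1}$. Then $\mathcal{O}_{\mathbb{P}(E)}(1)$ is nef and big, and $U$ is the full lower unitriangular group.

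For $m=(1-a,a)$ we have $\ep=a\mu$. Put $G_\ep=\log\sum\ep^i|x_i|^2$. Conjugation by ${\rm diag}(1,R,\dots,R^k)$ multiplies lengths in $U$ by $R$. Hence $G_\ep(ux)\le G_\ep(x)+C$ when $\|u\|_m<1$. For the same reason, the first columns of these $u$ include all $x$ with $x_0=1$ and $\ep^i|x_i|^2<C^{-1}$ for $i\ge1$. By $T_c$-invariance, the maximum principle in $x_0$ and Lemma \ref{LP}, we obtain
\[
\psi_m=(1-a)G_{a\mu}(x)+a\log|y|^2+O(1)\qquad(0\le a\le1).
\]

Normalize $|x|=1$, and suppose that $\ell=-\log|y|^2\ge1$. Then $aG_{a\mu}$ is bounded, and $G_{a\mu}\le G_{1/\ell}+k\log^+(a\mu\ell)$. Hence $\psi_m\le G_{1/\ell}+C$ for all $a$. The choice $a=1/\ell$ gives the opposite bound for $\Psi$. Therefore
\[
\pmin=\log\Big(|x_0|^2+\frac{|x_1|^2}{\ell}+\dots+\frac{|x_k|^2}{\ell^k}\Big)+O(1).
\]
For $k=1$ and $Y$ elliptic, this is the line bundle of \cite[Example 5.4]{BEGZ}.
\end{example}

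\begin{example}
In Example \ref{chain}, take $k=2$ but $\eta_1=\eta_2\ne0$. Now $U$ is one-dimensional. The covariants are generated by a binary quadratic form, its discriminant, and $y$. Theorem \ref{cov} and the same optimization in $a$ give
\[
\pmin=\log\Big(|x_0|^2+|x_1^2-2x_0x_2|+\frac{|x_1|^2}{\ell}+\frac{|x_2|^2}{\ell^2}\Big)+O(1).
\]
Thus the singularities detect linear relations among the extension classes.
\end{example}

\begin{example}\label{nagata}
Nagata \cite{N} found a commutative unipotent group $U\subset{\rm GL}(W)$ such that $\C[W]^U$ is not finitely generated. Let $v_i$ be a basis of its Lie algebra, and let $\eta_i$ be independent harmonic $(0,1)$-forms on a curve of genus at least $\dim U$. The form $\xi=\sum\eta_iv_i$ defines a semistable bundle of degree $0$ whose group is $U$. Every homogeneous invariant $f$ of degree $k\geq1$ satisfies $\frac1k\log|f|^2\le\Psi+O(1)$.

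Suppose that $\Psi=\frac1k\log\sum|f_i|^2+O(1)$ for finitely many invariants $f_i$ of degree $k$. Resolve their base locus on the space of lines in $W$, and let $M$ be the resulting globally generated line bundle. Every invariant of degree $kl$ is then a section of $M^l$. The ring $\bigoplus H^0(M^l)$ is a finite module over $\C[f_i]$. So the $k$-th Veronese subring of the graded domain $\C[W]^U$ is finitely generated, and hence so is $\C[W]^U$. This contradiction shows that no finite set of invariants describes the minimal singular metric.
\end{example}

\end{document}
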